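# A short proof of the Conca–Welker theorem on Lovász–Saks–Schrijver ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca and Welker proved that a prime Lovász–Saks–Schrijver ideal $L_G(d)$ is a complete intersection, and that if $L_G(d)$ is a complete intersection then $L_G(d+1)$ is prime. We give a short proof, for every graph and every field, based on one elementary dimension inequality. It uses neither the theory of symmetric algebras nor Gröbner degenerations. The same argument extends the theorem to all clutters. It also shows that if $L_G(d)$ is prime, then $L_G(d+1)$ defines a unique factorization domain.

## 1. Introduction

Let $k$ be a field, let $G$ be a simple graph on $[n]=\{1,\dots,n\}$ with $m$ edges, and let $d\ge1$. Attach a vector of variables $y_i=(y_{i1},\dots,y_{id})$ to each vertex $i$, and put

$$
L_G(d)=\Big(\sum_{\ell=1}^d y_{i\ell}\,y_{j\ell}\ :\ \{i,j\}\in E(G)\Big),\qquad R_G(d)=k[y_{i\ell}]/L_G(d).
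$$

The $m$ generators are linearly independent quadrics. So $L_G(d)$ is a complete intersection if and only if $\dim R_G(d)=nd-m$.

**Theorem 1** (Conca–Welker [CW, Theorem 1.1]).

1. *If $L_G(d)$ is prime, then it is a complete intersection.*
2. *If $L_G(d)$ is a complete intersection, then $L_G(d+1)$ is prime.*

### Previous work

The proof in [CW, §4] deletes a vertex and regards $R_G(d)$ as the symmetric algebra of a module presented by a matrix $A$. It then uses four tools:

- Avramov's criterion [A] for a symmetric algebra to be a complete intersection;
- Huneke's criterion [Hu] for it to be a domain;
- a Gröbner degeneration from $d+1$ to $d$;
- a lemma bounding the heights of all the ideals of minors $I_t(A)$ when a column of variables is appended.

Gharakhloo and Welker [GW] extended the theorem to uniform hypergraphs with the same four tools. I know of no other proof of Theorem 1.

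For complete graphs in characteristic not $2$, Casabella and Sammartano [CS] found the exact thresholds in $d$ for both properties, and a sufficient condition for factoriality. Tolosa Villarreal [TV] proved that $R_G(d)$ is a UFD for $d\ge \operatorname{pmd}(G)+\kappa(G)+1$. Here $\kappa(G)$ is the degeneracy of $G$, and $\operatorname{pmd}$ is the invariant of [CW] recalled in §3.3.

### What is new

The main contribution is the proof of Theorem 1 in §2. It replaces all four tools by one observation. When $d$ increases by one, the expected dimension $nd-m$ increases by $n$. But the dimension of the locus where the neighbours of a given vertex are linearly dependent increases by at most $n-1$. The reason is that a linear relation among the vectors determines one of their new coordinates from the others.

Besides Cramer's rule and counting dimensions along fibres, the proof uses two textbook theorems [E, Theorem 10.2 and Corollary 18.14].

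- **Krull.** If $c$ regular functions on an irreducible variety $W$ have a common zero, then every component of their zero set has dimension at least $\dim W-c$.
- **Macaulay.** In a polynomial ring over a field, an ideal of height $m$ generated by $m$ elements has no embedded primes.

Section 3, which is not needed for Theorem 1, gives two by-products that are new to my knowledge.

- Theorem 1 holds for all clutters, uniform or not. This answers Questions 9.7 and 9.8 of [CW] in full.
- If $L_G(d)$ is prime, then $R_G(d+1)$ is a UFD. This improves the bound of [TV] to $d\ge\operatorname{pmd}(G)+2$.

From [CW] I keep the induction on vertices and the two easy observations used in part (1), namely the retraction and the degree bound. Both are reproved here. Building orthogonal representations one vertex at a time goes back to [LSS], and inverting a minor as in §2.1 also appears in [TV]. Counting dimensions along rank strata is standard; compare [HR]. The new step is Lemma 2.

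## 2. Proof of Theorem 1

### 2.1. Notation

We prove both parts by induction on $n$, the case $n=0$ being trivial. Let $G'=G-n$, and number the vertices so that the neighbours of $n$ are $1,\dots,u$. Then $G'$ has $m-u$ edges. Put

$$X_d=\operatorname{Spec}R_G(d),\qquad B_d=\operatorname{Spec}R_{G'}(d).$$

Write $y=(y_1,\dots,y_{n-1})$ and $z=y_n$, and let $A(y)$ be the $u\times d$ matrix with rows $y_1,\dots,y_u$. Then, as a scheme,

$$X_d=\{(y,z)\in B_d\times\mathbb A^d : A(y)z=0\}.$$

Let $U_d\subseteq X_d$ be the open subscheme where $A(y)$ has rank $u$. Let $Z_d$ be its complement, with the convention $\dim\emptyset=-\infty$.

Where a $u\times u$ minor of $A$ is invertible, Cramer's rule solves $Az=0$ for $u$ coordinates of $z$ and leaves the others free. So the scheme $U_d$, if nonempty, is a vector bundle of rank $d-u$ over an open subscheme of $B_d$. Since $(n-1)d-(m-u)+(d-u)=nd-m$, we obtain:

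> $(*)$ If $L_{G'}(d)$ is a prime complete intersection and $U_d\neq\emptyset$, then $U_d$ is an integral scheme of dimension $nd-m$.

### 2.2. The dimension inequality

**Lemma 2.** *For every $d\ge1$, we have $\dim Z_{d+1}\le\dim Z_d+n-1$.*

*Proof.* Dimensions do not change under field extension, so assume that $k$ is algebraically closed. If $u=0$, both sets are empty, so assume $u\ge1$.

Replace the right kernel of $A$ by its left kernel, and set

$$T_d=\{(y,\lambda)\in B_d\times(k^u\setminus\{0\}) : \lambda A(y)=0\}.$$

Both $Z_d$ and $T_d$ project onto the set of $y\in B_d$ with $\operatorname{rank}A(y)<u$. Over the stratum where the rank is $r$, their fibres have dimensions $d-r$ and $u-r$ respectively. The difference does not depend on $r$, so

$$\dim Z_d=\dim T_d+d-u .$$

The same holds with $d+1$ in place of $d$. It therefore suffices to show that $\dim T_{d+1}\le\dim T_d+n-2$.

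The open sets $\{\lambda_j\ne0\}$ cover $T_{d+1}$. Let $W$ be an irreducible component of one of them, say of $\{\lambda_1\neq0\}$. The action $(y,\lambda)\mapsto(ty,\lambda)$ of the connected group $k^*$ preserves $W$. Letting $t\to0$ shows that $W$ contains a point with $y=0$. So the $n-2$ equations

$$y_{2,d+1}=\dots=y_{n-1,d+1}=0$$

have a solution in $W$. By Krull's theorem they define a subset $W_0\subseteq W$ with $\dim W_0\ge\dim W-(n-2)$.

On $W_0$, the relation $\lambda_1y_1+\dots+\lambda_uy_u=0$ forces $y_{1,d+1}=0$ as well. Thus all the last coordinates vanish on $W_0$, and deleting them embeds $W_0$ in $T_d$. Hence $\dim W\le\dim T_d+n-2$. ∎

### 2.3. Proof of part (1)

Suppose $R_G(d)$ is a domain. Setting $z=0$ gives a left inverse of the natural map $R_{G'}(d)\to R_G(d)$. So $L_{G'}(d)$ is prime, and by induction it is a complete intersection.

Let $s=\min(u,d)$. Let $p\in X_d$ be the point at which $y_1,\dots,y_s$ are the first $s$ standard basis vectors and all other vectors are zero.

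If $u>d$, let $\Delta$ be the determinant of the first $d$ rows of $A$. Cramer's rule gives $\Delta z_1=0$ in $R_G(d)$. But $\Delta\ne0$ because $\Delta(p)=1$, and $z_1\ne0$ because $(0,z)\in X_d$ for every $z$. This is impossible in a domain.

Hence $u\le d$, and so $p\in U_d$. Since $X_d$ is irreducible, $(*)$ gives $\dim X_d=\dim U_d=nd-m$. ∎

### 2.4. Proof of part (2)

Suppose $\dim X_d=nd-m$. Every fibre of $X_d\to B_d$ is a vector space of dimension at least $d-u$, so $\dim B_d\le(n-1)d-(m-u)$. Equality holds by Krull's theorem, so $L_{G'}(d)$ is a complete intersection. By induction and part (1), $L_{G'}(d+1)$ is a prime complete intersection.

By Krull's theorem, every component of $X_{d+1}$ has dimension at least $n(d+1)-m$. On the other hand, Lemma 2 gives

$$\dim Z_{d+1}\le\dim X_d+n-1=n(d+1)-m-1 .$$

So $U_{d+1}$ is dense in $X_{d+1}$, and by $(*)$ it is integral of dimension $n(d+1)-m$.

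Therefore $L_G(d+1)$ has height $m$, the ring $R=R_G(d+1)$ has a unique minimal prime $P$, and $R_P$ is a field. By Macaulay's theorem, $P$ is the only associated prime of $R$. So $R$ embeds in $R_P$ and is a domain. ∎

This completes the proof of Theorem 1.

## 3. By-products

### 3.1. Clutters

A *clutter* $H$ on $[n]$ is a family of nonempty subsets of $[n]$, called edges, none of which contains another. Following [CW], define

$$f_e=\sum_{\ell=1}^d\prod_{i\in e}y_{i\ell},\qquad L_H(d)=(f_e:e\in H),\qquad R_H(d)=k[y_{i\ell}]/L_H(d).$$

The $f_e$ have pairwise incomparable $\mathbb Z^n$-degrees, so they are minimal generators. Thus $L_H(d)$ is a complete intersection if and only if $\dim R_H(d)=nd-m$, where $m$ is the number of edges.

**Theorem 3.** *Lemma 2 and Theorem 1 hold for every clutter $H$. In particular, if $L_H(d)$ is prime (respectively, a complete intersection), then so is $L_H(d+1)$.*

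*Proof.* Let $H'$ be the clutter on $[n-1]$ formed by the edges not containing $n$. Let $F_1\cup\{n\},\dots,F_u\cup\{n\}$ be the other edges, with $F_j\subseteq[n-1]$. Use the notation of §2.1, with $H'$ in place of $G'$ and

$$A(y)_{j\ell}=\prod_{i\in F_j}y_{i\ell}.$$

The entries of $A$ mattered in §2 for only two purposes: to show that $U_d\ne\emptyset$ in part (1), and to construct $W_0$ in Lemma 2.

If some $F_j$ is empty, then $u=1$ and $A=(1,\dots,1)$. In this case $U_d=X_d$ and $Z_d=\emptyset$ for every $d$, so there is nothing to check. Assume therefore that all $F_j$ are nonempty. Then $(0,z)\in X_d$ for every $z$, as before.

*The point $p$.* Put $y_{i\ell}=1$ if $\ell\le s$ and $i\in F_\ell$, and set all other coordinates to zero. No edge is contained in any $F_\ell$, so this point lies on $X_d$. The $F_j$ are pairwise incomparable, so the upper left $s\times s$ block of $A$ is the identity at this point. Now §2.3 applies unchanged.

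*The set $W_0$.* Let $W$ be a component of $T_{d+1}\cap\{\lambda_1\ne0\}$. Put $w_i=n$ for $i\in F_1$ and $w_i=1$ for the other $i<n$, and write $w(F)=\sum_{i\in F}w_i$. For $j\ne1$, the set $F_j$ misses an element of $F_1$, so $w(F_j)<w(F_1)$. Let $t\in k^*$ act by

$$y_i\mapsto t^{w_i}y_i,\qquad \lambda_j\mapsto t^{\,w(F_1)-w(F_j)}\lambda_j .$$

This action fixes $\lambda_1$ and multiplies each defining equation by a power of $t$, so it preserves $W$. Letting $t\to0$ gives a point of $W$ with $y=0$.

Write $x_i=y_{i,d+1}$ and choose $a\in F_1$. Define $W_0\subseteq W$ by the $n-2$ equations

$$x_i=x_a\quad(i\in F_1\setminus\{a\}),\qquad x_i=0\quad(i\in[n-1]\setminus F_1).$$

This set is nonempty, so $\dim W_0\ge\dim W-(n-2)$. No other $F_j$ is contained in $F_1$, so on $W_0$ the last coordinate of $\lambda A(y)=0$ reads $\lambda_1x_a^{|F_1|}=0$. Hence all $x_i$ vanish on $W_0$, and $W_0$ embeds in $T_d$ as before. ∎

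### 3.2. Factoriality

**Theorem 4.** *Let $H$ be a clutter, for instance a graph. If $L_H(d)$ is prime, then $R_H(d+1)$ is a UFD.*

We use three standard facts.

- A Cohen–Macaulay domain that is regular in codimension one is normal (Serre's criterion). A Noetherian domain is a UFD if and only if it is normal with trivial divisor class group [Ha, II.6.2].
- For a normal variety, restriction to a nonempty open subset is surjective on class groups. It is bijective if the complement has codimension at least two [Ha, II.6.5].
- A vector bundle over a normal variety is normal, and pullback to it is surjective on class groups [F, Proposition 1.9].

*Proof.* We use induction on $n$, the case $n=0$ being trivial. The proof of part (1) shows that $L_{H'}(d)$ is prime and that $U_d\ne\emptyset$. Since $X_d$ is irreducible of dimension $nd-m$, it follows that $\dim Z_d\le nd-m-1$.

By Theorem 3, $X_{d+1}$ is an integral complete intersection of dimension $n(d+1)-m$. By Lemma 2, $Z_{d+1}$ has codimension at least two in it.

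By induction, $R_{H'}(d+1)$ is a UFD. Since $U_{d+1}$ is a vector bundle over an open subset of $B_{d+1}$, it is normal with trivial class group. So $X_{d+1}$ is Cohen–Macaulay and regular in codimension one, hence normal. Finally, $\operatorname{Cl}(X_{d+1})=\operatorname{Cl}(U_{d+1})=0$. ∎

The shifts by one in Theorems 1(2) and 4 are both needed. For the graph with a single edge, $L_G(1)$ is a complete intersection that is not prime, and $R_G(2)$ is a domain that is not a UFD.

### 3.3. Explicit bounds

The number $\operatorname{pmd}(H)$ of [CW] is the least $q$ for which the edges can be partitioned into matchings $E_1,\dots,E_q$ with the following property. There are functions $\omega_1,\dots,\omega_q:[n]\to\mathbb R$ such that $\omega_\ell(e)=\sum_{i\in e}\omega_\ell(i)$ is positive for $e\in E_\ell$ and negative for $e\in E_{\ell+1}\cup\dots\cup E_q$.

**Corollary 5.** *Let $H$ be a clutter with at least one edge, and let $q=\operatorname{pmd}(H)$. Then $L_H(d)$ is a radical complete intersection for $d\ge q$ and is prime for $d\ge q+1$. The ring $R_H(d)$ is a UFD for $d\ge q+2$.*

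*Proof.* The first assertion is due to Conca and Welker [CW, §5], and we recall their argument. Put $\omega_\ell=0$ for $\ell>q$. Give $y_{i\ell}$ the weight $1+\varepsilon^\ell\omega_\ell(i)$, with $\varepsilon>0$ small, and refine these weights to a term order.

For $e\in E_\ell$, the $j$-th monomial of $f_e$ has weight $|e|+\varepsilon^j\omega_j(e)$, which is largest exactly when $j=\ell$. So the initial monomials of the $f_e$ are squarefree and pairwise coprime. Hence the $f_e$ form a Gröbner basis and generate a radical complete intersection.

The other two assertions now follow from Theorems 3 and 4. ∎

## References

[A] L. L. Avramov, *Complete intersections and symmetric algebras*, J. Algebra 73 (1981), 248–263.

[CS] L. Casabella and A. Sammartano, *The variety of orthogonal frames*, arXiv:2512.25058.

[CW] A. Conca and V. Welker, *Lovász–Saks–Schrijver ideals and coordinate sections of determinantal varieties*, Algebra Number Theory 13 (2019), 455–484; arXiv:1801.07916.

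[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GW] S. Gharakhloo and V. Welker, *Hypergraph LSS-ideals and coordinate sections of symmetric tensors*, arXiv:2202.10463.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[Hu] C. Huneke, *On the symmetric algebra of a module*, J. Algebra 69 (1981), 113–119.

[HR] C. Huneke and M. E. Rossi, *The dimension and components of symmetric algebras*, J. Algebra 98 (1986), 200–210.

[LSS] L. Lovász, M. Saks and A. Schrijver, *Orthogonal representations and connectivity of graphs*, Linear Algebra Appl. 114/115 (1989), 439–454.

[TV] E. Tolosa Villarreal, *Normality, factoriality and strong F-regularity of Lovász–Saks–Schrijver rings*, arXiv:2405.20480.
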